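\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\HZ}{\mathrm H\Z}
\newcommand{\et}{\text{\rm\'et}}

\begin{document}

\title[Torsion cycles over arbitrary fields]{Torsion cycles and Abel--Jacobi invariants over arbitrary fields}
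\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field that contains all $\ell$-power roots of unity, Schreieder showed that higher Abel--Jacobi invariants detect the graded pieces of the coniveau filtration on $\ell$-primary torsion cycles. We prove the optimal version of this theorem over an arbitrary field. For each field and each graded piece, we compute the least integer that kills the kernel of the Abel--Jacobi map on all varieties: it is $1$, $2$ or $\infty$, according to the cyclotomic character. For instance, the theorem extends to $\R$ at the prime $2$ for exactly every other graded piece, and over finitely generated fields it fails by unbounded amounts for all pieces but the last. Over $\C$, we strengthen the conclusion that Abel--Jacobi trivial torsion cycles have coniveau $1$ by locating them in the Friedlander--Mazur filtration.
\end{abstract}

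\maketitle

\section{Introduction}

An algebraic cycle has coniveau $j$ if it is homologically trivial on a closed subset of codimension $j$. This defines a decreasing filtration $N^\ast$ on Chow groups. Jannsen \cite[p.~227]{Jan00} conjectured that a cycle with trivial Abel--Jacobi invariant has coniveau $1$, up to a multiple. Schreieder \cite{Sch} proved that torsion cycles on smooth complex projective varieties satisfy this conjecture integrally. More generally, he constructed higher Abel--Jacobi invariants which determine the whole coniveau filtration on torsion cycles, provided that the ground field contains enough roots of unity.

This hypothesis excludes finite fields, number fields, $p$-adic fields and the real numbers. In this paper we determine, for every field, what remains true without it.

\subsection{Arbitrary ground fields}
Let $X$ be a separated scheme of finite type over a field $k$, and let $\ell$ be a prime invertible in $k$. For $0\le j\le i-2$, the $j$-th higher Abel--Jacobi map of \cite[\S 7.9]{Sch} has the form
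$$
\overline\lambda^i_{j,tr}:N^j\CH^i(X)[\ell^\infty]\longrightarrow \varinjlim_{Z}\frac{H^{2i-2j-1}(Z,\Q_\ell/\Z_\ell(i-j))}{N^1H^{2i-2j-1}(Z,\Q_\ell(i-j))}.
$$
Here $Z$ ranges over the closed subschemes of codimension $j$. The cohomology, which is also used to define $N^\ast$, is $\ell$-adic pro-\'etale Borel--Moore cohomology. The map $\overline\lambda^i_{j,tr}$ kills $N^{j+1}$, and we put
$$
\mathcal K^i_j(X):=\ker(\overline\lambda^i_{j,tr})/N^{j+1}\CH^i(X)[\ell^\infty].
$$
Schreieder's theorem \cite[Theorems 1.5 and 9.4]{Sch} says that $\mathcal K^i_j(X)=0$ if $\mu_{\ell^\infty}\subset k$, or if $i=2$.

Let $\chi:G_k\to\Z_\ell^\ast$ be the cyclotomic character. For $m\geq 0$, let $e_m(k)$ be the order of the image under $\chi^m$ of an $\ell$-Sylow subgroup of $G_k$. Thus $e_0(k)=1$, and for $m\ge1$,
$$
e_m(k)=\begin{cases}
\infty&\text{if $k(\mu_{\ell^\infty})/k$ is infinite;}\\
2&\text{if $\ell=2$, $m$ is odd and $[k(\mu_{2^\infty}):k]=2$;}\\
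1&\text{otherwise.}
\end{cases}
$$

\begin{theorem}\label{thm:main}
Let $k$ be any field, let $\ell$ be a prime invertible in $k$, and let $0\le j\le i-2$. Put $e:=e_{i-j-2}(k)$.
\begin{enumerate}
\item If $e$ is finite, then $e\cdot\mathcal K^i_j(X)=0$ for every separated $k$-scheme $X$ of finite type.
\item For every power $n$ of $\ell$ with $n\le e$, there is a smooth projective geometrically integral $k$-variety $X$ such that $\mathcal K^i_j(X)$ contains an element of order $n$.
\end{enumerate}
\end{theorem}

In particular, we obtain a necessary and sufficient replacement for the hypothesis on roots of unity.

\begin{corollary}\label{cor:iff}
Fix $k$, $\ell$ and $0\le j\le i-2$. The equality
$$
N^{j+1}\CH^i(X)[\ell^\infty]=\ker(\overline\lambda^i_{j,tr})
$$
holds for all $X$ over $k$ if and only if it holds for all smooth projective $X$, if and only if $\chi^{i-j-2}$ has finite order prime to $\ell$.
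\end{corollary}

To illustrate this, let $k=\R$, or the function field of a geometrically integral real variety. Then the equality holds for all odd $\ell$, and for $\ell=2$ it holds exactly when $i-j$ is even. Over a finitely generated field or a $p$-adic field, it holds exactly when $j=i-2$.

The main work lies in the second item of Theorem \ref{thm:main}. We deduce it from the following result, in which one cycle over the prime field serves for all fields at once. By $\lambda^i_{tr}$ we denote the transcendental Abel--Jacobi map of \cite[Theorem 1.8]{Sch}, of which $\overline\lambda^i_{0,tr}$ is a quotient.

\begin{theorem}\label{thm:examples}
Let $k_0$ be a prime field in which $\ell$ is invertible, let $n>1$ be a power of $\ell$, and let $i\ge3$. There are a smooth projective geometrically integral $k_0$-variety $X$ and a class $z\in\CH^i(X)[n]$ with the following properties, for every field extension $k/k_0$.
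\begin{enumerate}
\item The class $z_k$ is homologically trivial and $\lambda^i_{tr}(z_k)=0$.
\item If $n\le e_{i-2}(k)$, then $z_k$ has order $n$ modulo $N^1\CH^i(X_k)_{\Z_\ell}$.
\end{enumerate}
\end{theorem}

For $k_0=\Q$, the above cycle has coniveau $1$ over $\Q(\mu_{\ell^\infty})$ by Schreieder's theorem. Yet none of its nonzero multiples has coniveau $1$ over any number field.

\subsection{Complex varieties}
Over $\C$ we can sharpen the conclusion instead. Friedlander and Mazur \cite{FM} defined an increasing filtration $S_\ast$ on the homologically trivial cycles of a projective variety $X$, which begins with algebraic equivalence. By \cite[Theorem 3.2]{Fri}, $S_m$ is generated by the cycles swept out by a family of cycles on $X$, parametrized by a possibly singular projective variety $W$ of dimension $2m+1$, along a homologically trivial $m$-cycle on $W$. One has $S_m\CH^i(X)\subset N^{i-1-m}\CH^i(X)$, see \cite[\S 3]{Fri}. The following therefore refines \cite[Corollary 1.3]{Sch}.

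\begin{theorem}\label{thm:FM}
Let $X$ be a smooth complex projective variety and let $i\ge2$. Every homologically trivial torsion class in $\CH^i(X)$ whose Abel--Jacobi invariant vanishes lies in $S_{i-2}\CH^i(X)$.
\end{theorem}

For example, such cycles of codimension $3$ come from homologically trivial curves on threefolds, whatever the dimension of $X$.

We do not prove Jannsen's conjecture for non-torsion cycles. We note however that over $\C$, in contrast to Theorem \ref{thm:examples}, its rational and integral forms are equivalent.

\begin{proposition}\label{prop:integral}
Let $z$ be a homologically trivial cycle with trivial Abel--Jacobi invariant on a smooth complex projective variety. If a positive multiple of $z$ has coniveau $1$, then so does $z$.
\end{proposition}

\subsection{Method and comparison to earlier work}
The first item of Theorem \ref{thm:main} and Proposition \ref{prop:integral} are short extensions of the argument in \cite{Sch}, which rests on the Bloch--Kato conjecture \cite{Voe11}. Over real closed fields, the torsion-freeness that enters here also appears in \cite[Proposition 5.1]{BW}. Torsion cycles with trivial $\ell$-adic invariants over finitely generated fields were constructed by Scavia--Suzuki \cite{SS23} and Alexandrou--Schreieder \cite{AS}. Those papers show that the cycles are nonzero. We need the stronger statement that they are homologically nontrivial on every divisor.

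As in \cite{Tot,SV05}, our cycle is the product of a torsion line bundle with a cycle that is homologically trivial modulo $n$. It is represented by the Bockstein of a product $a_1\cdots a_{2i-2}$ of classes of degree one, placed in Tate twist $i$ rather than $2i-2$. The last class ramifies along a divisor on which the Brauer classes $a_1a_2,\dots,a_{2i-5}a_{2i-4}$ split. This way of producing unramified classes is in the spirit of \cite{CTO,Dia}.

Two things have to be shown. The first is that the Bockstein is nonzero at the generic point, over an arbitrary field such as a finite one. For $n=2$ we use Milnor operations; related uses of Steenrod operations can be found in \cite{Yag,SS24}. These operations kill our classes as soon as $\ell^2\mid n$. To reach arbitrary orders we use instead the Koszul resolution of motivic cohomology by algebraic cobordism, together with an argument on lens spaces in the tradition of Conner--Floyd \cite{CF} and Landweber \cite{Lan}. The second is that all global classes of degree $2i-1$ vanish at the generic point. We arrange this by means of Bloch--Gieseker covers \cite{BG}. The resulting varieties have large dimension, which we have not tried to minimize.

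\section{Notation and recollections}\label{sec:notation}

We follow the conventions of \cite{Sch}. Until Section \ref{sec:complex}, $\ell$ is a prime invertible in the ground field, $n$ is a power of $\ell$, and $H^\ast$ is the Borel--Moore cohomology of \cite[\S 6.1]{Sch}. On smooth varieties, this is continuous \'etale cohomology. A bar denotes base change to an algebraic closure, and $\delta:H^p(-,\mu_n^{\otimes q})\to H^{p+1}(-,\Z_\ell(q))$ is the Bockstein map.

The cohomology of $F_jX$ is the direct limit of that of the open subsets of $X$ whose complement has codimension greater than $j$. The kernel of $H^p(X,-)\to H^p(F_{j-1}X,-)$ is denoted by $N^jH^p(X,-)$. The Bloch--Kato conjecture implies, over any field and for any $p$, that
\begin{equation}\label{eq:tf}
H^{p+1}(F_0X,\Z_\ell(p))\ \text{ is torsion-free,}
\end{equation}
see \cite[Lemma 9.2]{Sch}.

Let $z$ be a homologically trivial cycle of codimension $i\ge2$ on $X$. It is the residue of a class $\epsilon\in H^{2i-1}(F_{i-1}X,\Z_\ell(i))$, which is unique up to $H^{2i-1}(X,\Z_\ell(i))$. We call any such $\epsilon$, and its restriction to any $F_jX$, a \emph{representative} of $z$. By \cite[Propositions 7.11 and 7.28]{Sch},
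\begin{equation}\label{eq:N1}
z\in N^1\CH^i(X)_{\Z_\ell}\quad\Longleftrightarrow\quad \epsilon|_{F_0X}\text{ lifts to }H^{2i-1}(X,\Z_\ell(i)).
\end{equation}
If $z$ is $\ell^r$-torsion, then $\ell^r\epsilon$ agrees on $F_{i-2}X$ with some $\beta\in H^{2i-1}(X,\Z_\ell(i))$. For any such $\beta$, \cite[Lemma 7.15]{Sch} gives
\begin{equation}\label{eq:lambda}
\lambda^i_{tr}(z)=[\beta/\ell^r]\in H^{2i-1}(X,\Q_\ell/\Z_\ell(i))/N^{i-1}H^{2i-1}(X,\Q_\ell(i)).
\end{equation}
Replacing $N^{i-1}$ by $N^1$ gives $\overline\lambda^i_{0,tr}$. The map $\overline\lambda^i_{j,tr}$ is the direct limit of the maps $\overline\lambda^{i-j}_{0,tr}$ of the closed subschemes of codimension $j$, see \cite[Lemma 7.27 and \S 7.9]{Sch}.

\section{Warm-up: the upper bound}

\begin{lemma}\label{lem:torsion-rep}
A class $z\in N^0\CH^i(X)[\ell^\infty]$ satisfies $\overline\lambda^i_{0,tr}(z)=0$ if and only if it has a representative that is torsion on $F_0X$.
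\end{lemma}
\begin{proof}
Take $\epsilon$ and $\beta$ as in \eqref{eq:lambda}. The invariant vanishes if and only if there is a class $\beta_0\in H^{2i-1}(X,\Z_\ell(i))$ with $\beta/\ell^r-\beta_0\in N^1H^{2i-1}(X,\Q_\ell(i))$. This condition says that the representative $\epsilon-\beta_0$ vanishes in $H^{2i-1}(F_0X,\Q_\ell(i))$.
\end{proof}

Together with \eqref{eq:N1}, this shows that $\overline\lambda^i_{j,tr}$ kills $N^{j+1}$, as stated in the introduction.

\begin{proposition}\label{prop:upper}
If $e=e_{i-j-2}(k)$ is finite, then $e\cdot\mathcal K^i_j(X)=0$.
\end{proposition}
\begin{proof}
Put $c=i-j$. A class $z\in\ker(\overline\lambda^i_{j,tr})$ is the pushforward of a class $z'\in N^0\CH^c(Z)[\ell^\infty]$ with $\overline\lambda^c_{0,tr}(z')=0$, for some closed $Z\subset X$ of codimension $j$. By Lemma \ref{lem:torsion-rep}, $z'$ has a representative $\epsilon$ that is torsion on $F_0Z$.

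The kernel of $\chi^{c-2}$ defines a finite extension $k'/k$ whose degree has $\ell$-part $e$. Over $k'$ we have $\Z_\ell(c)\simeq\Z_\ell(2c-2)$. Hence $\epsilon$ vanishes on $F_0Z_{k'}$ by \eqref{eq:tf}. Taking the trace, we get $e\epsilon=0$ on $F_0Z$. By \eqref{eq:N1}, $ez'\in N^1$, and so $ez\in N^{j+1}$.
\end{proof}

\section{Non-vanishing at the generic point}\label{sec:nonvanishing}

In this section, $K$ is a perfect field with $G_K\simeq\Z_\ell$, and $\sigma$ is a topological generator of $G_K$. For a smooth $K$-variety $U$ and $A=\Z_\ell(q)$ or $\mu_n^{\otimes q}$, the Hochschild--Serre spectral sequence reads
\begin{equation}\label{eq:HS}
0\to H^p(\bar U,A)/(\sigma-1)\xrightarrow{\ \theta\ }H^{p+1}(U,A)\to H^{p+1}(\bar U,A)^\sigma\to0 .
\end{equation}
The same holds for $F_0U$. For $m\geq1$, the fixed field $K_m$ of $\sigma^m$ is again a field of the above kind, with generator $\sigma^m$. We write $\theta_m$ for the corresponding map. We also fix a generator $\zeta$ of $\Z_\ell(1)(\bar K)$.

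\subsection{Changing the Tate twist}

\begin{lemma}\label{lem:twist}
Assume that $\chi(\sigma)^{p-q}\ne1$, and let $\alpha\in H^p(F_0U,\mu_n^{\otimes q})$ satisfy $\delta\alpha=0$. Then $\theta(\zeta^{p-q}\bar\alpha)=0$ in $H^{p+1}(F_0U,\mu_n^{\otimes p})$.
\end{lemma}
\begin{proof}
Lift $\alpha$ to $v\in H^p(F_0U,\Z_\ell(q))$. The class $w=\zeta^{p-q}\bar v\in H^p(F_0\bar U,\Z_\ell(p))$ satisfies $\sigma w=\chi(\sigma)^{p-q}w$. Thus $\theta(w)$ is killed by $\chi(\sigma)^{p-q}-1$, and so it vanishes by \eqref{eq:tf}. Now reduce modulo $n$.
\end{proof}

\subsection{Cohomology operations}
Let $\SH(K)$ be the stable motivic homotopy category, $\HZ/n$ the motivic cohomology spectrum, and $\MGL$ the algebraic cobordism spectrum localized at $\ell$. By Bachmann's rigidity theorem \cite[Theorem 6.6]{Bac}, the $\ell$-completed \'etale localization of $\SH(\bar K)$ is equivalent, via constant sheaves, to the category of $\ell$-complete spectra. This yields the \'etale realization functor $R$ from $\SH(K)$ to $\ell$-complete spectra. It is symmetric monoidal, preserves colimits, and carries an action of $\sigma$.

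For $C\in\SH(K)$, let $C_\et(\bar U)$ be the spectrum of maps from $R(U_+)$ to $R(C)$, and put $C^0_\et(\bar U):=\pi_0C_\et(\bar U)$. We use the following standard properties, cf.\ \cite{Bac,ELSO,Qui}.
\begin{enumerate}
\item[(R1)] The spectrum $R(U_+)$ is bounded below. For $C=\Sigma^{p,q}\HZ/n$, the spectrum $R(C)$ is the $p$-fold suspension of the Eilenberg--MacLane spectrum of $\mu_n^{\otimes q}(\bar K)$. Moreover, $C_\et(\bar U)=\mathrm R\Gamma(\bar U,\mu_n^{\otimes q})[p]$, and $R$ induces the usual map from motivic to \'etale cohomology.
\item[(R2)] The spectrum $R(\Sigma^{p,q}\MGL)$ is the $\ell$-completion of $\Sigma^p\MU$.
\end{enumerate}

\begin{lemma}\label{lem:operation}
Let $u\in H^p(\bar U,\mu_n^{\otimes p})$ be such that $\theta(u)$ vanishes on $F_0U$. Let $\Delta:\Sigma^{p,p}\HZ/n\to C$ be a morphism in $\SH(K)$ with $C^{1,0}(U)=0$. Then $\Delta(u)\in(\sigma-1)C^0_\et(\bar U)$.
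\end{lemma}
\begin{proof}
Let $C_\et(\bar U)^{h\sigma}$ be the fibre of $\sigma-1$ on $C_\et(\bar U)$. Realization and the long exact sequence of this fibre give maps
$$
C^{1,0}(U)\longrightarrow\pi_{-1}\big(C_\et(\bar U)^{h\sigma}\big)\longleftarrow C^0_\et(\bar U)/(\sigma-1).
$$
They are natural in $C$, and the second one is injective. For $\Sigma^{p,p}\HZ/n$ in place of $C$, they are the cycle map $H^{p+1,p}(U,\Z/n)\to H^{p+1}(U,\mu_n^{\otimes p})$ and $\pm\theta$. By the Beilinson--Lichtenbaum conjecture \cite{Voe11}, this cycle map has image $N^1H^{p+1}(U,\mu_n^{\otimes p})$. Hence $\theta(u)$ lifts to motivic cohomology. The lift is killed by $\Delta$, because $C^{1,0}(U)=0$. The lemma follows by naturality.
\end{proof}

\subsection{Lens spaces}
Let $L^{2t-1}=S^{2t-1}/(\Z/n)$ be the standard lens space, viewed as a skeleton of $B(\Z/n)$. It contains the circle $S^1=L^1$.

\begin{lemma}\label{lem:ghost}
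Let $Y$ be a finite pointed CW complex. For $t\gg0$, the map $Y\wedge S^1\to Y\wedge L^{2t-1}$ is zero on reduced $\MU$-cohomology.
\end{lemma}
\begin{proof}
Put $M=\MU^\ast(Y)$. The lens space is a circle bundle over $\C\CP^{t-1}$ with fibre $S^1$ and Euler class $[n](x)$, the $n$-series of the formal group law. Consider the composition
$$
\MU^\ast(Y\times L^{2t-1})\to\MU^\ast(Y\times S^1)\to M
$$
of restriction and integration over $S^1$. It suffices to show that it is zero. It equals the Gysin map to $M[x]/x^t$, followed by setting $x=0$. The image of the Gysin map is killed by $[n](x)$. We are thus reduced to the case $s=1$ of the following property of $M$:
\begin{quote}
for each $s$ and all $t\gg0$, every element of $M[x]/x^t$ that is killed by $[n](x)$ is zero modulo $x^s$.
\end{quote}
This property is stable under extensions of $\MU^\ast$-modules: apply it first to the quotient and then to the submodule. By Landweber's filtration theorem \cite{Lan}, $M$ is a finite iterated extension of shifts of modules $\MU^\ast/I$, where $I=0$ or $I=(\ell',v_1,\dots,v_{h-1})$ for a prime $\ell'$ and some finite $h$. Each $\MU^\ast/I$ is a domain, over which the formal group law has characteristic zero or finite height. So $[n](x)$ is a nonzero power series over this domain, and the property is clear.
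\end{proof}

\begin{corollary}\label{cor:ghost}
For each $p\geq 1$, there is a smash product $Y_p$ of $p$ lens spaces with the following property. Let $\Phi$ be a spectrum with a filtration that has $p$ graded pieces, each of which is the $\ell$-completion of a bounded below wedge of finite type of suspensions of $\MU$. Then every map $\Sigma^\infty Y_p\to\Phi$ is null on $S^p=S^1\wedge\dots\wedge S^1$.
\end{corollary}
\begin{proof}
Put $Y_0=S^0$ and $Y_\nu=Y_{\nu-1}\wedge L^{2t_\nu-1}$, with $t_\nu$ given by Lemma \ref{lem:ghost}. Each of the $p$ maps
$$
S^p\to Y_1\wedge S^{p-1}\to\dots\to Y_{p-1}\wedge S^1\to Y_p
$$
is zero on cohomology with values in any graded piece of $\Phi$. Hence each restriction lifts a given map $\Sigma^\infty Y_p\to\Phi$ one step further down the filtration.
\end{proof}

\subsection{Products of classes of degree one}

\begin{definition}\label{def:free}
Let $U$ be a smooth variety over a field containing $\mu_n$. Let $a_1,\dots,a_p\in H^1(U,\mu_n)$, and let $x_\nu$ be the first Chern class of the $n$-torsion line bundle attached to $a_\nu$. Let $h_1,\dots,h_p$ be pullbacks of hyperplane classes under morphisms to projective spaces. We say that $U$ is \emph{$d$-free} if, in degrees at most $d$, the monomials in the $a_\nu,x_\nu,h_\nu$ that contain each $a_\nu$ at most once form a basis of the $\Z/n$-module $H^\ast(\bar U,\Z/n)$.
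\end{definition}

Equivalently, the classifying map
\begin{equation}\label{eq:classifying}
\bar U\longrightarrow B(\Z/n)^p\times(\CP^\infty)^p
\end{equation}
is an isomorphism on $\Z/n$-cohomology in degrees at most $d$. It is then an isomorphism on $\Z_\ell$-cohomology in degrees less than $d$.

\begin{proposition}\label{prop:nonvanishing}
Given $p\geq1$ and $n$, there is an integer $d$ such that the following holds whenever $\mu_n\subset K$ and $U$ is a $d$-free $K$-variety. Put $u=\bar a_1\cdots\bar a_p\in H^p(\bar U,\mu_n^{\otimes p})$.
\begin{enumerate}
\item If $n=2$ and $\operatorname{char}K=0$, then $\theta(u)$ is nonzero on $F_0U$.
\item If $s\in\Z$ and $\theta_m(su)$ vanishes on $F_0U_{K_m}$ for all $m\ge1$, then $n\mid s$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $w=2^p-1$ and take $d>\max(2w,\dim Y_p)$, with $Y_p$ from Corollary \ref{cor:ghost}.

For the first item, consider the composition of motivic Milnor operations
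$$
\Delta=Q_{p-1}\cdots Q_0:\Sigma^{p,p}\HZ/2\longrightarrow C:=\Sigma^{2w,w}\HZ/2 .
$$
We have $C^{1,0}(U)=H^{2w+1,w}(U,\Z/2)=0$. The classes $a_\nu$ and $x_\nu$ are motivic. Over $\bar K$, the $Q_r$ are derivations with $Q_r(a_\nu)=x_\nu^{2^r}$ and $Q_r(x_\nu)=0$, see \cite[\S\S 12--13]{Voe03}. Hence
$$
\Delta(u)=\det\big(x_\nu^{2^r}\big)_{1\le\nu\le p,\ 0\le r<p}\in H^{2w}(\bar U,\Z/2).
$$
Since $U$ is $d$-free, this class is nonzero and $\sigma$ acts trivially on $H^{2w}(\bar U,\Z/2)$. We conclude by Lemma \ref{lem:operation}.

We prove the second item in three steps.

\medskip\noindent\textbf{Step 1.} Construction of an operation.

Put $t_0=n$, and let $t_1,t_2,\dots$ be polynomial generators of the Lazard ring. The theorem of Hopkins--Morel and Hoyois \cite[Theorem 7.12]{Hoy} shows that $\HZ/n$ is the tensor product over $\MGL$ of the cofibres $\MGL/t_\nu$, $\nu\ge0$. Each $\MGL/t_\nu$ has a two-step filtration with bottom piece $\MGL$ and quotient $\Sigma^{2\nu+1,\nu}\MGL$. The tensor product of these filtrations is an exhaustive filtration $\Phi_0\to\Phi_1\to\dots$ of $\HZ/n$, with graded pieces
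$$
\Phi_r/\Phi_{r-1}=\bigoplus_{J\subset\Z_{\ge0},\ |J|=r}\Sigma^{2w_J+r,\,w_J}\MGL,\qquad w_J=\sum_{\nu\in J}\nu .
$$
Let $\Delta:\Sigma^{p,p}\HZ/n\to C$ be the cofibre of $\Sigma^{p,p}\Phi_{p-1}\to\Sigma^{p,p}\HZ/n$. The group $C^{1,0}(U)$ is built from subquotients of sums of the groups
$$
\MGL^{p+1+r+2w_J,\ p+w_J}(U),\qquad r=|J|\ge p.
$$
These vanish, because $\MGL^{a,b}$ of a smooth variety is zero for $a>2b$, by the slice spectral sequence \cite[\S 8]{Hoy}. So $C^{1,0}(U)=0$, and the same holds over each $K_m$.

\medskip\noindent\textbf{Step 2.} We have $\Delta(su)=0$.

By (R1) and (R2), the homotopy groups of $R(C)$ are finitely generated $\Z_\ell$-modules. As $\bar U$ has finite cohomological dimension and finitely generated cohomology, $\Lambda:=C^0_\et(\bar U)$ is a finitely generated $\Z_\ell$-module as well. Lemma \ref{lem:operation}, applied over $K_m$, gives $\Delta(su)\in(\sigma^m-1)\Lambda$ for all $m$. For every $r$, some power of $\sigma$ acts trivially on the finite group $\Lambda/\ell^r$. Hence $\Delta(su)\in\bigcap_r\ell^r\Lambda=0$.

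\medskip\noindent\textbf{Step 3.} Conclusion.

By Step 2, the class $su$ lifts to a map from $R(U_+)$ to $\Phi:=R(\Sigma^{p,p}\Phi_{p-1})$. By (R2), Corollary \ref{cor:ghost} applies to $\Phi$.

The spectrum $\Sigma^\infty Y_p$ is a summand of the suspension spectrum of a product of lens spaces. It thus maps to the realization of the target of \eqref{eq:classifying}, where we use a base point of $(\CP^\infty)^p$. By the Hurewicz theorem, the cofibre of the realization of \eqref{eq:classifying} has no homotopy in degrees less than $d$. Since $\dim Y_p<d$, we obtain a lift $\Sigma^\infty Y_p\to R(U_+)$. By construction, $u$ pulls back to a generator of $H^p(S^p,\Z/n)$. By Corollary \ref{cor:ghost}, $su$ pulls back to zero. Hence $n\mid s$.
\end{proof}

\section{Construction of the examples}\label{sec:examples}

In this section, the cohomology of a variety over an algebraically closed field has coefficients in $\Z/n$ unless we indicate otherwise.

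\subsection{Roots of line bundles}
We need a version of the Bloch--Gieseker construction with control on cohomology.

\begin{lemma}\label{lem:root}
Let $Y$ be a smooth projective geometrically integral variety of dimension $m\ge3$ over a field $k$, and let $E\subset Y$ be a smooth divisor, possibly empty. If $k$ is finite, we allow a finite extension of $k$. Then there are a smooth projective geometrically integral variety $Y'$, a morphism $Y'\to Y$ under which $E$ pulls back to a smooth divisor $E'$, and a line bundle $\mathcal M$ with $\mathcal M^{n}\simeq\OO(E')$, such that the following holds in degrees at most $m-2$. Put $x=c_1(\mathcal M)$, and let $a\in H^1(Y'\setminus E',\mu_n)$ be the class defined by the trivialization of $\mathcal M^n$.
\begin{enumerate}
\item $H^\ast(\bar Y'\setminus\bar E')$ is free over the polynomial ring $H^\ast(\bar Y\setminus\bar E)[x]$, with basis $1,a$.
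\item The kernel of $H^\ast(\bar E)[x]\to H^\ast(\bar E')$ is generated by $c_1(\OO(E))|_{\bar E}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a line bundle $\mathcal H$ such that $\mathcal A=\OO(E)\otimes\mathcal H^n$ is very ample. Embed $Y$ by $\mathcal A$ and $\CP^m$ by $\OO(n)$, and let $W$ be the complement of $Y\sqcup\CP^m$ in their projective join. Then $W\to Y\times\CP^m$ is the $\mathbb G_m$-torsor of isomorphisms between $\mathcal A$ and $\OO(n)$. Let $W_E$ be the preimage of $E$. On $W$, the line bundle $\mathcal M=\OO_{\CP^m}(1)\otimes\mathcal H^{-1}$ satisfies $\mathcal M^n\simeq\OO(W_E)$.

Both assertions hold for $(W,W_E)$ in place of $(Y',E')$. Indeed, $a$ restricts to a generator of $H^1(\mathbb G_m)$ on each geometric fibre, so the first one follows from the Leray--Hirsch theorem and the projective bundle formula. The Euler class of the torsor is congruent to $\pm c_1(\OO(E))$ modulo $n$, so the second one follows from the Gysin sequence.

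Let $Y'\subset W$ be a general linear section of codimension $m+1$. The linear space misses $Y$ and $\CP^m$, so $Y'$ is projective of dimension $m$. By Bertini's theorem, $Y'$ and $E'=Y'\cap W_E$ are smooth. It remains to apply the Lefschetz theorem for general hyperplanes to $W$, $W\setminus W_E$ and $W_E$. This theorem says that for a smooth locally closed subscheme $\iota:W'\to\CP^r_{\bar k}$ of pure dimension $c$ and a general hyperplane $H$, the map $H^q(W')\to H^q(W'\cap H)$ is bijective for $q<c-1$. It holds because $\mathrm R\iota_\ast\Z/n$ commutes with restriction to $H$ by generic base change, while $H^q_c(\CP^r\setminus H,\mathrm R\iota_\ast\Z/n)=0$ for $q<c$ by duality and Artin vanishing.
\end{proof}

\subsection{The variety}\label{subsec:variety}
Fix $k_0$, $n$ and $i\ge3$ as in Theorem \ref{thm:examples}, and put
$$
g:=i-2,\qquad p:=2i-2=2g+2.
$$
Take $d>p+1$ as in Proposition \ref{prop:nonvanishing}. We work over $k_1=\Q(\mu_n)$ if $k_0=\Q$, and over a sufficiently large finite field $k_1\supset k_0(\mu_n)$ otherwise. We trivialize $\mu_n$ by the reduction of $\zeta$.

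Apply Lemma \ref{lem:root} to $\CP^{d+2}$ and the empty divisor. This gives a variety $V$ with classes $a$, $x$ and a hyperplane class $h$. Let $B=V^{p-1}$, with the corresponding classes $a_\nu,x_\nu,h_\nu$ for $1\le\nu\le p-1$.

Let $P\to V\times V$ be a Severi--Brauer scheme for the Brauer class of $\zeta^{-1}a_1a_2\in H^2(V\times V,\mu_n)$, and consider
$$
Z:=P^g\times V\longrightarrow (V\times V)^g\times V=B.
$$
The Brauer class splits on $P$. By the Kummer sequence, there are line bundles $M_1,\dots,M_g$ on $Z$ with
\begin{equation}\label{eq:split}
\zeta^{-1}a_{2\nu-1}a_{2\nu}=c_1(M_\nu)\in H^2(Z,\mu_n).
\end{equation}
Embed $Z$ into $\CP^r$ by the $n$-th power of a very ample line bundle, where we enlarge $r$ so that $r\geq\dim Z+d$. The hyperplane class $h_p$ of $\CP^r$ then vanishes on $Z$ modulo $n$. We view $Z$ as a subvariety of $B\times\CP^r$, of codimension greater than $d$. Let $Y$ be the blow-up of $B\times\CP^r$ along $Z$, with exceptional divisor $E$.

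Apply Lemma \ref{lem:root} to $(Y,E)$. We obtain a smooth projective variety $X_1$, a smooth divisor $D\subset X_1$ with complement $U$, a class $a_p$ on $U$ and a class $x_p$ on $X_1$. By the K\"unneth formula, purity and Lemma \ref{lem:root}(1), \emph{$U$ is $d$-free}. All the classes $a_\nu,x_\nu,h_\nu$ are defined on $X_1$, except for $a_p$, which has residue $\pm1$ along $D$.

\subsection{The cycle}
Let $y$ be a cycle on $D$ that represents the pullback of $c_1(M_1)\cdots c_1(M_g)$ under $D\to E\to Z$. It is supported on a closed subset $T\subset D$ of codimension $i-1$ in $X_1$. Let $L$ be the $n$-torsion line bundle attached to $a_{p-1}$, and put
$$
z_1:=c_1(L)\cap y\in\CH^i(X_1)[n],\qquad \alpha:=\zeta^{-g}a_1\cdots a_p\in H^p(U,\mu_n^{\otimes i}).
$$

\begin{lemma}\label{lem:cycle}
The cycle $z_1$ is homologically trivial. It has a representative $\epsilon_1\in H^{2i-1}(X_1\setminus T,\Z_\ell(i))$ with $n\epsilon_1=0$ and $\epsilon_1|_U=\pm\delta\alpha$.
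\end{lemma}
\begin{proof}
Consider the class with support $\xi=\cl_T(y)\cup a_{p-1}\in H^{2i-1}_T(X_1,\mu_n^{\otimes i})$. By \eqref{eq:split}, its image in $H^{2i-1}_D(X_1,\mu_n^{\otimes i})$ is, up to sign, the residue of $\alpha$. So $\xi$ maps to zero in $H^{2i-1}(X_1,\mu_n^{\otimes i})$, and it is the residue of a class $\alpha'$ on $X_1\setminus T$. For a suitable sign, $\alpha'|_U\mp\alpha$ has no residue along $D$, and hence extends to $X_1$. After subtracting an extension, we may assume that $\alpha'|_U=\pm\alpha$.

The class $\delta\alpha'$ is killed by $n$. Since $\delta a_{p-1}=\pm c_1(L)$, its residue is $\pm\cl_T(z_1)\in H^{2i}_T(X_1,\Z_\ell(i))$. Thus $z_1$ is homologically trivial. Choose $\epsilon_1=\pm\delta\alpha'$ with residue $\cl_T(z_1)$. A class on the complement of the support of $z_1$ with residue $z_1$ has the same residue along $T$. It therefore differs from $\epsilon_1$ by a class on $X_1$, and so $\epsilon_1$ is a representative.
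\end{proof}

\subsection{The cohomology in degree $2i-1$}

\begin{proposition}\label{prop:global}
Let $K\supset k_1$ be a perfect field with $G_K\simeq\Z_\ell$. Then every class $\beta\in H^{2i-1}(X_{1,K},\Z_\ell(i))$ vanishes on $F_0X_{1,K}$.
\end{proposition}
\begin{proof}
The odd integral cohomology of $B(\Z/n)^p\times(\CP^\infty)^p$ is killed by $n$. As $U$ is $d$-free and $2i-1=p+1<d$, we get $\bar\beta|_{\bar U}=\delta\bar b$ for some $\bar b\in H^p(\bar U)$. Expand $\bar b$ in the monomial basis, and let $c\in\Z/n$ be the coefficient of $a_1\cdots a_p$.

\medskip\noindent\textbf{Step 1.} We have $c=0$.

Write the reduction modulo $n$ of $\delta\bar b$ as $u_0+u_1a_p$, where $u_0$ and $u_1$ are combinations of monomials that do not contain $a_p$. Modulo $n$, the Bockstein is the derivation that sends $a_\nu$ to $\pm x_\nu$ and kills $x_\nu$ and $h_\nu$. Hence the coefficient of
$$
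\mathfrak m:=a_1\cdots a_{p-2}\,x_{p-1}
$$
in $u_1$ is $\pm c$. Since $\bar\beta$ has no residue along $\bar D$, the class $u_1$ vanishes on $\bar D$.

The divisor $E$ is a projective bundle of relative dimension at least $d$ over $Z$, and $\OO(E)|_E$ is its tautological line bundle. Lemma \ref{lem:root}(2) thus shows that $H^\ast(\bar Z)[x_p]\to H^\ast(\bar D)$ is injective in degree $p$. Let $u_2\in H^p(\bar B)$ be obtained from $u_1$ by setting $x_p=h_p=0$. As $h_p$ vanishes on $\bar Z$, we find that $u_2$ vanishes on $\bar Z$. Its coefficient at $\mathfrak m$ is still $\pm c$.

It now suffices to show that the linear form on $H^p(\bar B)$ given by the coefficient of $\mathfrak m$ factors through $H^p(\bar Z)$. The fibres of $\bar P\to\bar V^2$ are projective spaces, so $H^2(\bar V^2)\to H^2(\bar P)$ is injective by the Leray spectral sequence. The ring $\Z/n$ is self-injective. Hence the coefficient of $a_1a_2$ extends to a linear form on $H^2(\bar P)$, and this form is induced by a morphism $\varphi:\mathrm R\Gamma(\bar P,\Z/n)\to\Z/n[-2]$. Similarly, the coefficient of $x$ defines $\psi:\mathrm R\Gamma(\bar V,\Z/n)\to\Z/n[-2]$. By the K\"unneth formula, $\varphi^{\otimes g}\otimes\psi$ induces the required form on $H^p(\bar Z)$.

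\medskip\noindent\textbf{Step 2.} Conclusion.

By Step 1, every monomial in $\bar b$ contains one of the divisor classes $x_\nu,h_\nu$. The same combination of monomials defines a class $b\in H^p(U_K,\mu_n^{\otimes i})$, which therefore vanishes on $F_0U_K$. By \eqref{eq:HS}, $\beta|_{U_K}-\delta b=\theta(v)$ for some $v\in H^p(\bar U,\Z_\ell(i))$. Up to torsion, $v$ is a homogeneous polynomial of positive degree in the $h_\nu$. So $v$ is torsion on $F_0\bar U$, and it vanishes there by \eqref{eq:tf}, applied over $\bar K$. Hence $\beta$ vanishes on $F_0U_K$.
\end{proof}

\section{Proof of the $\ell$-adic results}

\begin{lemma}\label{lem:field}
Let $k$ be a field with $e_g(k)>1$. Then $k$ is contained in a perfect field $K$ with $G_K\simeq\Z_\ell$ and $e_g(K)=e_g(k)$. If $e_g(k)=2$, then $k$ has characteristic zero.
\end{lemma}
\begin{proof}
If $e_g(k)=\infty$, choose an element $\sigma$ of an $\ell$-Sylow subgroup of $G_k$ such that $\chi(\sigma)$ has infinite order, and let $K$ be its fixed field in $\bar k$.

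If $e_g(k)=2$, then $\ell=2$ and $\chi(G_k)=\{\pm1\}$. In positive characteristic, $\chi(G_k)$ lies in the closed subgroup of $\Z_2^\ast$ generated by the characteristic, which is torsion-free. So $\operatorname{char}k=0$. Let $k'$ be the function field of the conic $s^2+t^2=-1$ over $k$. We still have $\chi(G_{k'})=\{\pm1\}$, and $G_{k'}$ is torsion-free by the Artin--Schreier theorem. Take for $K$ the fixed field of an element $\sigma$ of a $2$-Sylow subgroup of $G_{k'}$ with $\chi(\sigma)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
We use the notation of Section \ref{sec:examples}. Let $X$ be the Weil restriction of $X_1$ along the finite Galois extension $k_1/k_0$. It is smooth, projective and geometrically integral, and $X_{k_1}=\prod_\tau X_1^\tau$ is the product of the conjugates of $X_1$. Pull $z_1$ and $\epsilon_1$ back to $X_{k_1}$, and let $z$ and $\epsilon$ be their traces on $X$. Then $nz=0$, the cycle $z$ is homologically trivial, and $\epsilon$ is a representative with $n\epsilon=0$ on $F_{i-2}X$. This persists over any extension $k$ of $k_0$. Formula \eqref{eq:lambda} with $\beta=0$ gives the first item.

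Assume now that $n\le e_g(k)$ and that $sz_k\in N^1$ for some $s\in\Z$. We have to show that $n\mid s$. Choose $K$ as in Lemma \ref{lem:field}. By \eqref{eq:N1}, $s\epsilon$ agrees on a dense open subset $O\subset X_K$ with a class in $H^{2i-1}(X_K,\Z_\ell(i))$.

Suppose first that $e_g(k)=2$. Then $n=2$ and $k_0=k_1=\Q$, so that $X=X_1$. By Lemma \ref{lem:cycle} and Proposition \ref{prop:global}, $\delta(s\alpha)=0$ on $F_0U_K$. We have $p-i=g$ and $\chi(\sigma)^g=-1$. Hence Lemma \ref{lem:twist} shows that $\theta(s\bar a_1\cdots\bar a_p)$ vanishes on $F_0U_K$. By Proposition \ref{prop:nonvanishing}(1), $s$ is even.

Suppose next that $e_g(k)=\infty$. Then $\chi(\sigma)$ has infinite order, and we may replace $K$ by any finite extension. We can thus assume that $k_1\subset K$ and that $O$ has a $K$-point. Over $K$ we have $\epsilon=\sum_\tau\pr_\tau^\ast\epsilon_1^\tau$. Restrict to the slice $X_{1,K}\times\{pt\}$ through the given point. The terms with $\tau\ne1$ become pullbacks of classes on $\operatorname{Spec}K$. Hence $s\epsilon_1$ agrees on $F_0X_{1,K}$ with a class on $X_{1,K}$. As before, we get $\delta(s\alpha)=0$ on $F_0U_K$, and this remains true over each $K_m$. Since $\chi(\sigma^m)^g\neq1$, Lemma \ref{lem:twist} shows that $\theta_m(s\bar a_1\cdots\bar a_p)$ vanishes on $F_0U_{K_m}$ for all $m$. By Proposition \ref{prop:nonvanishing}(2), $n\mid s$.
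\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first item is Proposition \ref{prop:upper}. In the second item we may assume that $n>1$, so that $i-j\ge3$. Let $X$ and $z\in\CH^{i-j}(X)[n]$ be the base change to $k$ of the pair from Theorem \ref{thm:examples}. Consider the cycle $z'=z\times\{pt\}$ on $X\times\CP^j$. Computing on the subvariety $X\times\{pt\}$, we see that $z'\in N^j$ and $\overline\lambda^i_{j,tr}(z')=0$.

If $sz'\in N^{j+1}$, then $sz'$ comes from a homologically trivial cycle on a closed subset of dimension $\dim X-1$. The image of this subset in $X$ lies in a divisor, so pushing forward gives $sz\in N^1$. Hence $n\mid s$, and $z'$ has order $n$ in $\mathcal K^i_j(X\times\CP^j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
We have $e_m(k)=1$ if and only if $\chi^m$ has finite order prime to $\ell$. Now apply Theorem \ref{thm:main}.
\end{proof}

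\section{Proof of the results over $\C$}\label{sec:complex}

In this section we use singular cohomology. The analogues of \eqref{eq:tf} and \eqref{eq:N1} hold by \cite[\S 10.1 and Lemma 10.1]{Sch}.

\subsection{Proof of Theorem \ref{thm:FM}}
Let $\mathcal Z_r(X)$ be the topological group of $r$-cycles on $X$, and let $L_rH_q(X,A)=\pi_{q-2r}(\mathcal Z_r(X);A)$ be Lawson homology. We recall the following facts.
\begin{enumerate}
\item[(a)] The group $L_rH_{2r}(X,\Z)$ consists of the $r$-cycles modulo algebraic equivalence. There is an operation $s:L_rH_q\to L_{r-1}H_q$. It is induced by a map of cycle spaces, and so commutes with Bockstein maps. The iterate $s^r$ is the cycle map to $L_0H_q=H_q$, which sends a family of cycles to the chain that it sweeps out. See \cite{FM,Lim}.
\item[(b)] For $m\le r$, the subgroup $S_m$ of $r$-cycles is by definition the kernel of $s^m$. For $m\ge r$, it consists of all homologically trivial cycles.
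\item[(c)] Let $X$ be smooth of dimension $d$, and let $q\le d$. Then the cycle map $L_{d-q}H_{2d-q-1}(X,\Z/n)\to H_{2d-q-1}(X,\Z/n)$ is injective for all $n\ge1$. This follows from the comparison with higher Chow groups \cite{SV96} and the Beilinson--Lichtenbaum conjecture \cite{Voe11}; cf.\ \cite{Voin}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:FM}]
Let $z$ be a cycle as in the theorem, of dimension $r=d-i$. By (b), we may assume that $r\ge i-2$. Write $nz=\sum\operatorname{div}(f_\nu)$, where $n\geq 1$ and the $f_\nu$ are nonconstant rational functions on subvarieties of dimension $r+1$. The fibres of the $f_\nu$ over $[0,\infty]$ define a path from $0$ to $nz$ in $\mathcal Z_r(X)$. This is a loop modulo $n$. It gives a class
$$
\xi\in L_rH_{2r+1}(X,\Q/\Z)
$$
whose Bockstein is $[z]\in L_rH_{2r}(X,\Z)$. The cycle class of $\xi$ is $c/n$, where $c=\sum f_\nu^{-1}[0,\infty]$ is oriented so that $\partial c=nz$.

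Write $z=\partial\gamma$. By Abel's theorem, closed $(2r+1)$-forms of Hodge level $F^{r+1}$ integrate to zero over $c$. The Abel--Jacobi invariant of $z$ is therefore the torsion point defined by the rational homology class $\gamma-c/n$; cf.\ \cite[Proposition 3.7]{Blo}. Since this point is zero, $c/n$ vanishes in $H_{2r+1}(X,\Q/\Z)$.

By (c) with $q=2i-2$, we conclude that $s^{i-2}\xi=0$. Applying the Bockstein map gives $s^{i-2}[z]=0$, as we want.
\end{proof}

\subsection{Proof of Proposition \ref{prop:integral}}
Let $z$ have codimension $i$ on $X$. For $i=1$ the cycle is rationally trivial, so we assume $i\ge2$. The Abel--Jacobi invariant is the class of the extension of mixed Hodge structures defined by $z$, see \cite[Lemma 9.2]{Jan90}. Since it vanishes, $z$ has a representative $\epsilon\in H^{2i-1}(X\setminus\operatorname{supp}z,\Z(i))$ that lies in the step $F^0$ of the Hodge filtration.

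If $mz\in N^1$ with $m\geq 1$, then $m\epsilon$ agrees on a dense open subset $U$ with a class on $X$. The image of $H^{2i-1}(X,\Q(i))$ in $H^{2i-1}(U,\Q(i))$ is pure of weight $-1$, so it contains no nonzero rational class in $F^0$. Thus $\epsilon|_U$ is torsion. By \eqref{eq:tf}, $\epsilon$ vanishes on $F_0X$, and so $z\in N^1$ by \eqref{eq:N1}.\qed

\end{document}
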